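\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\hn}{h_{\mathsf{NAF}}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{defi}{Definition}

\title{Double-Base Chains and the Tracy--Widom Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine limit laws for the length of an optimal double-base chain, the two-base analogue of the Hamming weight of the nonadjacent form. For a random $k$-bit integer and chains with at most $B$ triplings, the normalised length is asymptotically distributed as the largest eigenvalue of a $(B+1)\times(B+1)$ matrix from the Gaussian unitary ensemble. This holds for all $B\le k^{1/5-\varepsilon}$. The case $B=0$ is the known central limit theorem for the nonadjacent form, and for $B\to\infty$ we obtain the Tracy--Widom law. We also show that the triplings save $(2+o(1))\sqrt{2Bk/27}$ terms whenever $B\to\infty$ and $B=o(k)$. The last main result is a law of large numbers: without any restriction on the triplings, the optimal length is asymptotic to a constant multiple of $\log n$ for almost all $n$.
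\end{abstract}

\section{Introduction}

The classical limit laws for digit statistics are Gaussian (see, e.g., \cite{BK,Th,HK}). Kropf and Wagner \cite{KW} gave a common explanation for many of them. They call a function $q$-quasiadditive if it splits into a sum at sufficiently long runs of zeros in the $q$-ary expansion, and they prove a central limit theorem for such functions under a growth condition. One of their main examples is the minimal weight of a signed binary expansion, which counts the additions in a scalar multiplication on an elliptic curve.

Scalar multiplication can be made faster by using triplings as well as doublings. The corresponding expansions were introduced by Dimitrov, Imbert and Mishra \cite{DIM}. They have no known splitting property of this kind, and to our knowledge not even a law of large numbers has been proved for their minimal weight.

\begin{defi}
A \emph{double-base chain} of length $\ell$ for a nonnegative integer $n$ is a representation
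\[
n=\pm t_1\pm\dots\pm t_\ell,\qquad t_i=2^{a_i}3^{b_i},\qquad t_\ell\mid t_{\ell-1}\mid\dots\mid t_1,
\]
with nonnegative integer exponents. We write $h_B(n)$ for the least length of a chain for $n$ with $b_1\le B$, and $h_\infty(n)$ for the least length of any chain for $n$.
\end{defi}

Horner's scheme evaluates such a chain with $a_1$ doublings, $b_1$ triplings and $\ell-1$ additions or subtractions. It is common to require distinct terms. We will see that this does not change the minimum.

In all probabilistic statements about $h_B$, the integer $n$ is uniform in $\{0,1,\dots,N-1\}$, and $k=\log_2N$. Our main result says that, in distribution,
\[
h_B(n)\approx\frac k3-\sqrt{\frac{2k}{27}}\;\lambda_{B+1}\qquad(B\le k^{1/5-\varepsilon}),
\]
where $\lambda_r$ is the largest eigenvalue of an $r\times r$ matrix from the Gaussian unitary ensemble (GUE). For all larger $B$ we obtain first-order asymptotics, but not the fluctuations.

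Section~\ref{sec:ex} gives examples and reviews earlier work, and Section~\ref{sec:el} collects elementary properties of chains. In Section~\ref{sec:lpp}, we express the optimal length as a last passage time and compare it with its Brownian counterpart. The limit theorems (Theorems~\ref{thm:gue}, \ref{thm:sqrt} and~\ref{thm:lln}) are proved in Section~\ref{sec:lim}. Implied constants are absolute unless stated otherwise.

\section{Examples of double-base chains}\label{sec:ex}

\subsection*{The nonadjacent form}

For $B=0$, a chain is a signed sum of powers of $2$. By a theorem of Reitwiesner \cite{Re}, the minimal length is attained by the nonadjacent form (NAF), which has digits $0,\pm1$ and no two neighbouring nonzero digits. Thus $h_0=\hn$. This function is asymptotically normal, with mean $k/3+O(1)$ and variance $2k/27+O(1)$; see \cite{Th,HK,KW}.

The digits of the NAF have explicit formulas \cite{Pr}, of which we need a version for real numbers. Let $\chi$ be the $1$-periodic indicator function of $[\frac13,\frac23)$. Define a rounding function $R\colon\mathbb R\to\Z$ by
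\[
R(y)=j\quad\text{if}\quad
\begin{cases}
j\text{ is even and }y\in[j-\frac23,j+\frac23),\\
j\text{ is odd and }y\in[j-\frac13,j+\frac13).
\end{cases}
\]

\begin{lemma}\label{lem:naf}
For every real $y$, we have $|R(y)-2R(y/2)|=\chi(y/2)$. Moreover, $\chi(y/2)$ and $\chi(y/4)$ are never both equal to $1$.
\end{lemma}

\begin{proof}
Put $j=R(y)$, and note that $j$ is odd if and only if $\chi(y/2)=1$. If $j$ is even, then $y/2\in[\frac j2-\frac13,\frac j2+\frac13)$, so $R(y/2)=j/2$. If $j$ is odd, then $y/2\in[\frac j2-\frac16,\frac j2+\frac16)$, so $R(y/2)$ is the even one of the numbers $(j\pm1)/2$. In that case $\chi(y/4)=0$.
\end{proof}

\subsection*{Chains with few triplings}

The NAF of $469$ is $2^9-2^6+2^4+2^2+1$, so $h_0(469)=5$. The chains
\[
469=2^7\cdot3+2^5\cdot3-2^2\cdot3+1=2^4\cdot3^3+2^2\cdot3^2+1
\]
show that $h_1(469)\le4$ and $h_3(469)\le3$. A bound on the number of triplings is already a parameter of the algorithm in \cite{DIM}, since the relative price of a tripling depends on the curve. It is therefore natural to ask how many additions can be saved with $B$ triplings.

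\subsection*{Unrestricted chains}

Optimal chains can be computed by dynamic programming on the grid of exponents $(a,b)$; see \cite{Do,BCL,YAL}. Their average length has been studied through upper bounds, lower bounds and experiments. The algorithm of Doche and Habsieger \cite{DH} produces chains of average length about $k/4.64$, and Yu, Al Musa and Li \cite{YAL} give the asymptotic lower bound $k/8.25$. Imbert and Philippe \cite{IP} report experiments on the unsigned variant. If the divisibility condition is dropped, the problem changes its nature and the order of magnitude becomes $k/\log k$; see \cite{KSW}.

\section{Elementary properties}\label{sec:el}

A \emph{path} is a finite or infinite sequence $1=Q_0,Q_1,Q_2,\dots$ with ratios $q_i=Q_{i+1}/Q_i\in\{2,3\}$. An \emph{expansion} of $n$ along the path is a finite sum $n=\sum_i d_iQ_i$ with $d_i\in\Z$, and its \emph{weight} is $\sum_i|d_i|$. Every expansion gives a chain whose length is its weight. Conversely, every chain gives an expansion whose weight is at most its length.

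\begin{lemma}\label{lem:carry}
Given an expansion of $n$ and an element $Q_v$ of its path, we can arrange that $|d_i|\le1$ for all $i<v$, without changing the path or increasing the weight. The integers $n_i=\sum_{j\ge i}d_jQ_j/Q_i$ then satisfy
\[
|n_i-x/Q_i|<1\qquad(0\le i\le v,\ x\in[n,n+1)).
\]
\end{lemma}

\begin{proof}
Treat $i=0,1,\dots,v-1$ in turn. As long as $|d_i|\ge2$, subtract $q_i\operatorname{sgn}d_i$ from $d_i$ and add $\operatorname{sgn}d_i$ to $d_{i+1}$. Each such move lowers $|d_i|$ by at least $1$ and raises $|d_{i+1}|$ by at most $1$. The inequality follows from $|n-Q_in_i|\le\sum_{j<i}Q_j\le Q_i-1$.
\end{proof}

If the path is extended by doublings and $v$ is large, then $d_v=n_v\in\{0,1\}$. This shows that distinct terms suffice in the definition of $h_B$ and $h_\infty$.

For $Q=2^a3^b$, let $\tau_Q(n)$ be the least weight of an expansion of $n\bmod Q$ along a path that ends at $Q$. The following inequalities take the place of quasiadditivity.

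\begin{prop}\label{prop:split}
Let $Q=2^a3^b$ and $Q'=2^{a'}3^{b'}$.
\begin{enumerate}
\item[(i)] $\tau_Q(n)\le a+b+1$.
\item[(ii)] $\tau_{QQ'}(n)\le\tau_Q(n)+\tau_{Q'}(\lfloor n/Q\rfloor)$.
\item[(iii)] If $n$ has an expansion of weight $w$ along a path that passes through $1=T_0\mid T_1\mid\dots\mid T_J$, then
\[
w\ge\sum_{j=1}^J\tau_{T_j/T_{j-1}}(\lfloor n/T_{j-1}\rfloor)-2J.
\]
\end{enumerate}
\end{prop}

\begin{proof}
For (i), apply Lemma~\ref{lem:carry} to any expansion of $n\bmod Q$ with $Q_v=Q$. The last digit is then $0$ or $1$. For (ii), concatenate two optimal expansions.

For (iii), apply Lemma~\ref{lem:carry} up to $T_J$, so that $e_i=n_i-\lfloor n/Q_i\rfloor\in\{0,1\}$. If $T_{j-1}=Q_u$, $T_j=Q_v$ and $q=Q_v/Q_u$, then
\[
\lfloor n/Q_u\rfloor\bmod q=\sum_{u\le i<v}d_i\,\frac{Q_i}{Q_u}-e_u+e_vq.
\]
Hence $\tau_q(\lfloor n/Q_u\rfloor)\le\sum_{u\le i<v}|d_i|+2$. Now sum over $j$.
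\end{proof}

If $n$ is uniform modulo $T_J$, then the residues $\lfloor n/T_{j-1}\rfloor\bmod T_j/T_{j-1}$ are independent and uniform. So for \emph{fixed} $T_1,\dots,T_J$, the summands in (iii) are independent. The same holds in (ii).

\begin{cor}\label{cor:reduce}
If $Q=2^m3^B\le N$ and $0\le n<N$, then
\[
h_B(n)=\tau_Q(n)+O\big(B+1+\log(N/Q)\big).
\]
\end{cor}

\begin{proof}
Concatenation gives $h_B(n)\le\tau_Q(n)+h_0(\lfloor n/Q\rfloor)$. Conversely, the path of an optimal chain, extended by doublings, passes through some $Q'=2^m3^{b}$ with $b\le B$. Proposition~\ref{prop:split} gives $h_B(n)\ge\tau_{Q'}(n)-2\ge\tau_Q(n)-B-3$.
\end{proof}

\section{Last passage percolation}\label{sec:lpp}

Consider real arrays $X=(X(a,b))$ with columns $0\le a<m$ and rows $0\le b\le B$. A \emph{staircase} is a nondecreasing map $\pi\colon\{0,\dots,m-1\}\to\{0,\dots,B\}$. It is determined by its jump times $t_b=\#\{a:\pi(a)<b\}$, $1\le b\le B$. We put
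\[
X_\pi=\sum_{a=0}^{m-1}X(a,\pi(a)),\qquad M(X)=\max_\pi X_\pi,
\]
and call $M(X)$ the \emph{last passage time} of $X$. Staircases correspond bijectively to paths ending at $2^m3^B$: the path takes its doubling steps from the points $2^a3^{\pi(a)}$.

Let $\lambda_r$ be the largest eigenvalue of a random Hermitian $r\times r$ matrix $H$ with density proportional to $\exp(-\frac12\operatorname{tr}H^2)$. We use two known results. By Baryshnikov \cite{Ba} and Gravner, Tracy and Widom \cite{GTW}, independent standard Brownian motions $Z_0,\dots,Z_B$ satisfy
\begin{equation}\label{eq:brown}
\max_{0=t_0\le t_1\le\dots\le t_{B+1}=m}\ \sum_{b=0}^B\big(Z_b(t_{b+1})-Z_b(t_b)\big)\ \overset{d}{=}\ \sqrt m\,\lambda_{B+1},
\end{equation}
where the $t_b$ are real. By Tracy and Widom \cite{TW},
\begin{equation}\label{eq:tw}
\P\big(r^{1/6}(\lambda_r-2\sqrt r)\le t\big)\to F_2(t)\qquad(r\to\infty)
\end{equation}
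for a continuous distribution function $F_2$. Since $\lambda_r$ is a $1$-Lipschitz function of a standard Gaussian vector, \eqref{eq:tw} and Gaussian concentration give
\begin{equation}\label{eq:guemom}
\E\lambda_r=2\sqrt r+O(1),\qquad\log\E e^{\lambda_r}\le2\sqrt r+C_0
\end{equation}
with an absolute constant $C_0\ge0$.

\subsection{Which array computes the optimal length?}

Following Gordin's idea \cite{Go}, we modify $\chi$ by a coboundary in order to obtain martingale differences. Define the $1$-periodic function
\[
\omega(y)=1-2\chi(y)-\chi(2y)=
\begin{cases}
1&y\in[-\frac16,\frac16),\\
-1&y\in[\frac13,\frac23),\\
0&y\in[\frac16,\frac13)\cup[\frac23,\frac56).
\end{cases}
\]
We put $\sigma^2=\int_0^1\omega^2=\frac23$. Inspection shows that
\begin{equation}\label{eq:sym}
\omega(y)+\omega(y+\tfrac12)=0,\qquad\omega(y)+\omega(y+\tfrac13)+\omega(y+\tfrac23)=0.
\end{equation}
Hence the Fourier coefficients of $\omega$ vanish except at integers coprime to $6$. The first identity was the purpose of the coboundary. The second comes from the thirds in the NAF rounding rule. It makes different rows of the array below uncorrelated, and this is why the GUE appears.

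For real $x$, define the array
\[
W(a,b)=\omega\Big(\frac{x}{2^{a+1}3^b}\Big)\qquad(0\le a<m,\ 0\le b\le B).
\]

\begin{prop}\label{prop:formula}
Let $Q=2^m3^B$, let $0\le r<Q$ be an integer, and let $x\in[r,r+1)$. Then
\[
\big|m-3\tau_Q(r)-M(W)\big|\le7(B+1).
\]
\end{prop}

\begin{proof}
Put $w(\pi)=\sum_a\chi\big(x/(2^{a+1}3^{\pi(a)})\big)$. In each row, the sum of the terms $\chi(2y)$ is the sum of the terms $\chi(y)$ shifted by one column. Thus $|W_\pi-(m-3w(\pi))|\le B+1$, and it suffices to prove that
\[
\big|\tau_Q(r)-\min_\pi w(\pi)\big|\le2(B+1).
\]
Let $Q_0,\dots,Q_s=Q$ be the path of a staircase $\pi$. Put $R_i=R(x/Q_i)$, $d_i^*=R_i-q_iR_{i+1}$ for $i<s$, and $d_s^*=R_s$. Then $\sum_id_i^*Q_i=R_0\in\{r,r+1\}$. By Lemma~\ref{lem:naf}, the doubling steps contribute $w(\pi)$ to the weight. A tripling step has $|d_i^*|\le\frac23+3\cdot\frac23<3$, and $d_s^*\in\{0,1\}$. After correcting $d_0^*$ by at most $1$, we obtain $\tau_Q(r)\le w(\pi)+2B+2$.

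Conversely, take an optimal expansion $r=\sum_id_iQ_i$, normalised by Lemma~\ref{lem:carry}, and let $\pi$ be its staircase. The integers $n_i$ of that lemma satisfy $|n_i-R_i|<\frac53$, hence $|n_i-R_i|\le1$. If $u\le i<v$ are the doubling steps in one row, then
\[
\sum_{u\le i<v}d_i^*2^{i-u}=R_u-2^{v-u}R_v=\sum_{u\le i<v}d_i2^{i-u}+(R_u-n_u)-2^{v-u}(R_v-n_v).
\]
The left side is a NAF by Lemma~\ref{lem:naf}, so it has minimal weight. Therefore $\sum_{u\le i<v}|d_i^*|\le\sum_{u\le i<v}|d_i|+2$. Summing over the rows gives $w(\pi)\le\tau_Q(r)+2(B+1)$.
\end{proof}

\subsection{When does the array behave like a Gaussian one?}

From now on, $x$ is uniform in $[0,2^m3^B)$, and we write $L(m,B)=M(W)$. For all integers $a<m$, let $Y_a$ be the fractional part of $x/(2^{a+1}3^B)$. Then $W(a,b)=\omega(3^{B-b}Y_a)$, and columns $0,\dots,a$ are functions of $Y_a$. Given $Y_{a-s}$, the variable $Y_a$ is uniform on the $2^s$ points $(Y_{a-s}+j)/2^s$. The first identity in \eqref{eq:sym} now yields
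\begin{equation}\label{eq:mart}
\E\big(W(a,b)\mid Y_{a-1}\big)=0.
\end{equation}

The entries of $W$ are far from independent: given the earlier columns, a whole column is determined by one random bit. The next lemma shows that conditional covariances nevertheless approach those of independent entries after a short time.

We use the following special case of Yu's bound for $p$-adic linear forms in logarithms \cite{Yu}. If $d\ge1$, $H\ge3$, and $u,v$ are odd integers with $|u|,|v|\le H$ and $3^du+v\neq0$, then the $2$-adic valuation satisfies
\begin{equation}\label{eq:yu}
v_2(3^du+v)\ll\log H\,\log(d+2).
\end{equation}

\begin{lemma}\label{lem:cov}
There is an absolute constant $C_1$ with the following property. If $m\ge3$, $B\le m$ and $s=\lceil C_1\log^2m\rceil$, then
\[
\E\big(W(a,b)W(a,b')\mid Y_{a-s}\big)=\sigma^2\,\mathbf 1_{b=b'}+O(m^{-4})
\]
for all $a,b,b'$, uniformly in the value of $Y_{a-s}$.
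\end{lemma}

\begin{proof}
Call a translate of $2^{-s}\Z/\Z$ a grid. Multiplication by $3$ maps a grid bijectively onto a grid. So we have to estimate the average of $\omega(y)\omega(3^dy)$ over a grid, where $d=|b-b'|\le m$. The average over a grid of a function with total variation $V$ differs from its integral by at most $V2^{-s}$. This settles the case $d=0$.

Let $d\ge1$, and let $\omega_H$ be the Fej\'er mean of $\omega$ of order $H=m^5$. It is bounded by $1$, its total variation is at most that of $\omega$, and $\|\omega-\omega_H\|_1\ll H^{-1}\log H$. Thus the average of $|\omega-\omega_H|$ over any grid is $O(m^{-4})$, and we may replace both factors by $\omega_H$.

The frequencies of $\omega_H(y)\omega_H(3^dy)$ have the form $3^du+v$, where $|u|,|v|\le H$ and $u,v$ are coprime to $6$. They are nonzero because $3\nmid v$. By \eqref{eq:yu}, none of them is divisible by $2^s$ if $C_1$ is large enough. Hence the average of this product over a grid is $0$.
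\end{proof}

We compare $W$ with a Gaussian array by Lindeberg's method, applied to a smoothed maximum. This approach is due to Chatterjee \cite{Ch}. It was used for last passage percolation by Suidan \cite{Su} with independent weights, and by R\"ollin \cite{Ro} with locally dependent weights. Here we exchange whole columns, and \eqref{eq:mart} and Lemma~\ref{lem:cov} replace independence.

\begin{prop}\label{prop:lind}
Let $m\ge3$, $B\le m$ and $\delta\ge(B+1)\log m$. For all real $t$,
\[
\P\big(\sigma\sqrt m\,\lambda_{B+1}\le t-3\delta\big)-\eta\ \le\ \P\big(L(m,B)\le t\big)\ \le\ \P\big(\sigma\sqrt m\,\lambda_{B+1}\le t+3\delta\big)+\eta,
\]
where $\eta\ll m(B+1)^2\delta^{-3}\log^5m+m^{-1}$.
\end{prop}

\begin{proof}
Let $G(a,b)=\sigma(Z_b(a+1)-Z_b(a))$, with Brownian motions $Z_b$ independent of $x$. Put
\[
\beta=\frac{(B+1)\log(m+1)}{\delta},\qquad F(X)=\frac1\beta\log\sum_\pi e^{\beta X_\pi}.
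\]
Then $\delta^{-1}\le\beta\ll1$. There are at most $(m+1)^B$ staircases, so $M(X)\le F(X)\le M(X)+\delta$. Fix a smooth function $\psi\colon\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$, and put $\Phi(X)=\psi((F(X)-t)/\delta)$. Then
\begin{equation}\label{eq:sandwich}
\mathbf 1_{M(X)\le t-\delta}\le\Phi(X)\le\mathbf 1_{M(X)\le t+\delta}.
\end{equation}

Write $\|U\|=\max_\pi|U_\pi|$. The derivative $D^jF[U_1,\dots,U_j]$ equals $\beta^{j-1}$ times the joint cumulant of $(U_1)_\pi,\dots,(U_j)_\pi$, where $\pi$ is chosen with probability proportional to $e^{\beta X_\pi}$. By the chain rule and $\beta\ge\delta^{-1}$,
\begin{equation}\label{eq:der}
|D^j\Phi(X)[U_1,\dots,U_j]|\ll\beta^{j-1}\delta^{-1}\|U_1\|\cdots\|U_j\|\qquad(j=1,2,3).
\end{equation}

Let $W_a$ and $G_a$ be the arrays that retain only column $a$ of $W$ and $G$. We have $\|W_a\|\le1$ and $\E\|G_a\|^j\ll(\log m)^{j/2}$ for $j\le3$. With $X_a=\sum_{i<a}W_i+\sum_{i>a}G_i$,
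\[
\E\Phi(W)-\E\Phi(G)=\sum_{a=0}^{m-1}\big(\E\Phi(X_a+W_a)-\E\Phi(X_a+G_a)\big).
\]
Expand both terms to second order around $X_a$. The remainders contribute $O(\beta^2\delta^{-1}\log^{3/2}m)$. The linear terms have mean zero, by \eqref{eq:mart} and by the independence of $G_a$ and $X_a$.

For the quadratic terms, take $s$ from Lemma~\ref{lem:cov}, and obtain $X_a'$ from $X_a$ by setting the columns with index strictly between $a-s$ and $a$ to zero. As $\|X_a-X_a'\|\le s$, replacing $D^2\Phi(X_a)$ by $D^2\Phi(X_a')$ costs $O(s\beta^2\delta^{-1}\log m)$ by \eqref{eq:der}. The array $X_a'$ is a function of $Y_{a-s}$ and of the $G_i$ with $i>a$. Conditioning on these and applying Lemma~\ref{lem:cov}, we get
\[
\E D^2\Phi(X_a')[W_a,W_a]-\E D^2\Phi(X_a')[G_a,G_a]\ll(B+1)^2\beta\delta^{-1}m^{-4}\ll m^{-2}.
\]
Summation over $a$ gives
\begin{equation}\label{eq:swap}
\E\Phi(W)-\E\Phi(G)\ll m(B+1)^2\delta^{-3}\log^5m+m^{-1}.
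\end{equation}

Finally, $M(G)/\sigma$ is the maximum in \eqref{eq:brown} restricted to integers $t_b$. With probability $1-O(m^{-1})$, no $Z_b$ oscillates by more than $(\log m)/(2\sigma)$ on any of the intervals $[a,a+1]$. On this event, rounding the $t_b$ lowers the maximum by at most $\delta/\sigma$. Combining this with \eqref{eq:sandwich} and \eqref{eq:swap}, applied at $t\pm\delta$, proves the claim.
\end{proof}

We also need a bound that holds for arrays of every shape.

\begin{lemma}\label{lem:tail}
For every $\theta>0$, there is a constant $C(\theta)$ such that
\[
\log\E\exp\big(\theta|L(m,B)|/\sqrt m\big)\le C(\theta)\sqrt{B+1}\qquad(m\ge1,\ B\ge0).
\]
\end{lemma}

\begin{proof}
Let $\rho(\pi,\pi')^2$ be the number of columns in which $\pi$ and $\pi'$ differ. By \eqref{eq:mart} and Azuma's inequality, $W_\pi-W_{\pi'}$ is subgaussian with parameter $O(\rho(\pi,\pi'))$, and each $W_\pi$ is subgaussian with parameter $O(\sqrt m)$. This settles the case $B=0$.

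For $B\ge1$, the staircases can be covered by $(e(2m/z^2+1))^B$ balls of radius $z$. Indeed, if $z^2<B$, this bounds the total number $\binom{m+B}{B}$ of staircases. Otherwise, round all jump times down to multiples of $\lfloor z^2/B\rfloor$. This changes at most $z^2$ columns and leaves at most $(e(2m/z^2+1))^B$ possibilities. The entropy integral is therefore at most
\[
\int_0^{\sqrt m}\sqrt{B\log\big(e(2m/z^2+1)\big)}\,dz\ll\sqrt{mB}.
\]
Dudley's inequality in its tail form \cite[Theorem~8.1.6]{Ve} states that $\max_{\pi,\pi'}|W_\pi-W_{\pi'}|$ is at most a constant times the sum of this integral and $u$ times the diameter, with probability at least $1-2e^{-u^2}$. The diameter is at most $\sqrt m$. Thus
\[
\P\big(|L(m,B)|\ge C\sqrt m(\sqrt B+u)\big)\le4e^{-u^2}\qquad(u\ge0),
\]
and the lemma follows by integration.
\end{proof}

Proposition~\ref{prop:lind} with $\delta=m^{2/5}$ and Lemma~\ref{lem:tail} show that, for every fixed $B$,
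\begin{equation}\label{eq:fixed}
\frac{L(m,B)}{\sigma\sqrt m}\to\lambda_{B+1}\qquad(m\to\infty)
\end{equation}
in distribution, with convergence of all moments and all exponential moments.

\section{Limit theorems for the length of double-base chains}\label{sec:lim}

We first pass from $h_B$ to the array $W$. For $B=o(k)$, put
\[
m=\lfloor k-B\log_23-\log_2k\rfloor,\qquad Q=2^m3^B.
\]
Since $Q\le N/k$, the residue $n\bmod Q$ takes each value with probability $(1+O(1/k))/Q$. Let $x$ be the sum of this residue and an independent uniform variable in $[0,1)$. Then the density of $x$ is uniform up to a factor $1+O(1/k)$. Corollary~\ref{cor:reduce} and Proposition~\ref{prop:formula} give
\begin{equation}\label{eq:transfer}
k-3h_B(n)=M(W)+O(B+\log k).
\end{equation}

\begin{theorem}\label{thm:gue}
Fix $0<\varepsilon<\frac15$. As $N\to\infty$, we have
\[
\sup_{t\in\mathbb R}\bigg|\,\P\bigg(\frac{k/3-h_B(n)}{\sqrt{2k/27}}\le t\bigg)-\P(\lambda_{B+1}\le t)\bigg|\to0,
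\]
uniformly for $0\le B\le k^{1/5-\varepsilon}$. For fixed $B$, all moments converge as well.
\end{theorem}

\begin{proof}
It suffices to consider sequences of pairs $(N,B)$ along which $B$ is constant or tends to infinity. In both cases, $(B+1)^{1/6}(\lambda_{B+1}-2\sqrt{B+1})$ converges in distribution to a variable $\xi$ with a continuous distribution function.

Put $\Delta=\sqrt m\,(B+1)^{-1/6}$, and apply Proposition~\ref{prop:lind} with $\delta=\Delta k^{-\varepsilon/2}$. This choice is admissible for large $k$, because $\delta\gg k^{1/3}$. The error is
\[
\eta\ll(B+1)^{5/2}k^{-1/2+3\varepsilon/2}\log^5k+k^{-1}\ll k^{-\varepsilon}\log^5k.
\]
Since $\delta=o(\Delta)$, we obtain
\[
\frac{L(m,B)-2\sigma\sqrt{m(B+1)}}{\sigma\Delta}\to\xi
\]
in distribution. The error term in \eqref{eq:transfer} is $o(\Delta)$, and so is $(\sqrt k-\sqrt m)\sqrt{B+1}$. As $\sigma\sqrt k/3=\sqrt{2k/27}$, it follows that
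\[
(B+1)^{1/6}\bigg(\frac{k/3-h_B(n)}{\sqrt{2k/27}}-2\sqrt{B+1}\bigg)\to\xi.
\]
Convergence of distribution functions to a continuous limit is uniform, which proves the first statement. The second follows from \eqref{eq:fixed} and \eqref{eq:transfer}.
\end{proof}

Together with \eqref{eq:tw}, this gives the Tracy--Widom law.

\begin{cor}\label{cor:tw}
If $B\to\infty$ and $B\le k^{1/5-\varepsilon}$, then for every real $t$,
\[
\P\bigg(\frac k3-h_B(n)\le\sqrt{\frac{2k}{27}}\,\Big(2\sqrt B+tB^{-1/6}\Big)\bigg)\to F_2(t).
\]
\end{cor}

The leading term $2\sqrt B$ remains correct in a much wider range. For independent weights, the corresponding statement is due to Martin \cite{Ma}, whose decomposition into thin blocks we follow. Our array has no concentration inequality of the kind available for independent weights, so we use exponential moments and Proposition~\ref{prop:split} instead.

Let $g(a,b)=a-3\tau_{2^a3^b}(r)$, where $r$ is uniform modulo $2^a3^b$. By Proposition~\ref{prop:formula}, we can couple it with $L(a,b)$ so that $|g(a,b)-L(a,b)|\le7(b+1)$.

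\begin{lemma}\label{lem:edge}
If $b\to\infty$ and $b/a\to0$, then $g(a,b)/\sqrt{ab}\to2\sigma$ in probability.
\end{lemma}

\begin{proof}
Fix a positive integer $K$. Below, $J$ is $b/K$ rounded down or up, and $A=\lfloor a/J\rfloor$. Thus $J\to\infty$, $A\to\infty$ and $J\sqrt{AK}\sim\sqrt{ab}$.

For the lower bound, let $J=\lfloor b/K\rfloor$. Proposition~\ref{prop:split}(i) and (ii) give
\[
g(a,b)\ge g_1+\dots+g_J-3(J+K+1),
\]
where the $g_j$ are independent copies of $g(A,K)$. By \eqref{eq:fixed} and \eqref{eq:guemom}, for large $A$ they have mean $\sigma\sqrt A(2\sqrt K+O(1))$ and variance $O_K(A)$. Chebyshev's inequality shows that $g(a,b)\ge(2\sigma-O(K^{-1/2}))\sqrt{ab}$ with probability tending to $1$.

For the upper bound, let $J=\lceil b/K\rceil$. We claim that if $A$ is large in terms of $K$, then
\begin{equation}\label{eq:mgf}
\log\E\exp\Big(\frac{g(A,c)}{\sigma\sqrt A}\Big)\le\sqrt K+\frac{c+1}{\sqrt K}+\frac{c+1}{K}+C_0+1\qquad\text{for all }c\ge0.
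\end{equation}
The term $(c+1)/K$ covers the difference between $g(A,c)$ and $L(A,c)$. If $c+1\ge C(1/\sigma)^2K$, then Lemma~\ref{lem:tail} bounds the contribution of $L(A,c)$ by $(c+1)/\sqrt K$. For the finitely many remaining $c$, \eqref{eq:fixed} and \eqref{eq:guemom} bound it by $2\sqrt{c+1}+C_0+1$. Since $2\sqrt{c+1}\le\sqrt K+(c+1)/\sqrt K$, the claim follows.

An optimal path passes through points $T_j=2^{jA}3^{c_1+\dots+c_j}$, $1\le j\le J$, with $c_j\ge0$ and $\sum_jc_j\le b\le JK$. There are at most $(e(K+1))^J$ such tuples $(c_j)$. By Proposition~\ref{prop:split}(iii),
\[
g(a,b)\le7J+\max_{(c_j)}\sum_{j=1}^Jg_j,
\]
where, for each fixed tuple, the $g_j$ are independent and distributed as $g(A,c_j)$. As $\sum_j(c_j+1)\le J(K+1)$, the bound \eqref{eq:mgf} yields
\[
\log\E\exp\Big(\frac1{\sigma\sqrt A}\sum_{j=1}^Jg_j\Big)\le J(2\sqrt K+C_0+4).
\]
By Markov's inequality and a union bound over the tuples, with probability at least $1-e^{-J}$ we have
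\[
g(a,b)\le7J+\sigma\sqrt A\,J\big(2\sqrt K+\log(K+1)+C_0+6\big).
\]
The right side is $\big(2\sigma+O(K^{-1/2}\log(K+1))\big)\sqrt{ab}$. Now let $K\to\infty$.
\end{proof}

\begin{theorem}\label{thm:sqrt}
Along any sequence of pairs $(N,B)$ with $B\to\infty$ and $B=o(k)$,
\[
\frac{k/3-h_B(n)}{\sqrt{Bk}}\to2\sqrt{\frac2{27}}\qquad\text{in probability.}
\]
\end{theorem}

\begin{proof}
Combine \eqref{eq:transfer} with Lemma~\ref{lem:edge}, noting that $m\sim k$ and $B+\log k=o(\sqrt{Bk})$.
\end{proof}

It remains to treat chains in which the number of triplings is proportional to $k$, or is not restricted at all. For $P=(a,b)$ with nonnegative integer entries, write $|P|=\log_2(2^a3^b)$ and $\tau_P=\tau_{2^a3^b}$. Let $\mu(P)$ be the mean of $\tau_P$ over all residues. For $\alpha>0$, define
\[
\kappa(\alpha)=\inf\Big\{\frac{\mu(P)}{|P|}\ :\ P=(a,b)\neq(0,0),\ b\le\alpha|P|\Big\}.
\]

\begin{theorem}\label{thm:lln}
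For every fixed $\alpha>0$, we have
\[
\frac{h_{\lfloor\alpha k\rfloor}(n)}{k}\to\kappa(\alpha)\qquad\text{and}\qquad\frac{h_\infty(n)}{k}\to\kappa(1)
\]
in probability and in mean. Moreover, $0<\kappa(\alpha)<\frac13$, and
\[
\kappa(\alpha)=\frac13-(2+o(1))\sqrt{\frac{2\alpha}{27}}\qquad(\alpha\to0).
\]
\end{theorem}

\begin{proof}
The ratios are bounded, so convergence in probability suffices. In the unrestricted case we take $\alpha=1$.

For the upper bound, fix $P=(a,b)\ne(0,0)$ with $b\le\alpha|P|$, and let $J=\lfloor(k-\log_2k)/|P|\rfloor$. Then $Jb\le\alpha k$, so $h_{\lfloor\alpha k\rfloor}(n)\le\tau_{JP}(n)+O_P(\log k)$. For a uniform residue, $\tau_{JP}$ is at most a sum of $J$ independent copies of $\tau_P$. The law of large numbers gives the upper bound $\mu(P)/|P|+o(1)$, and we take the infimum over $P$.

For the lower bound, we first consider a fixed direction $P\neq(0,0)$. By Proposition~\ref{prop:split}(ii), the function $\mu$ is subadditive. Hence
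\[
\gamma(P)=\lim_{j\to\infty}\frac{\mu(jP)}j=\inf_{j\ge1}\frac{\mu(jP)}j
\]
exists. Splitting $jP$ into copies of a fixed large multiple of $P$ shows, as above, that $\tau_{jP}/j\le\gamma(P)+o(1)$ in probability for a uniform residue. Since $\tau_{jP}/j$ is bounded and has mean at least $\gamma(P)$, we conclude that
\begin{equation}\label{eq:dir}
\tau_{jP}/j\to\gamma(P)\quad\text{in probability.}
\end{equation}
We also have $\gamma(P)\ge\kappa(\alpha)|P|$ if $b\le\alpha|P|$, and $\gamma(P+(c,0))\le\gamma(P)+c$.

Fix an integer $s\ge10$, and put $j=\lfloor k/s\rfloor$. Take an optimal chain for $n$, of length $h$, and extend its path by doublings. Let $P_0$ be the last exponent pair on the path with $|P_0|\le k-4j$. Its second entry is at most $\alpha k$. Let $P=(a,b)$ be $P_0/j$ with both entries rounded up. Then
\[
k-4j-2<j|P|\le k-j,
\]
and Proposition~\ref{prop:split} gives
\[
h\ge\tau_{P_0}(n)-2\ge\tau_{jP}(n)-3j-3.
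\]
For large $k$, the pair $P$ lies in the finite set $\{P:0<|P|\le s+1\}$. For each member of this set with $j|P|\le k-j$, the residue of $n$ modulo $2^{j|P|}$ is asymptotically uniform. By \eqref{eq:dir}, with probability tending to $1$ we have $\tau_{jP}(n)\ge j(\gamma(P)-1)$ for all these members simultaneously.

Next, $b\le\alpha k/j+1\le\alpha(|P|+c)$ with $c=\lceil5+1/\alpha\rceil$. Therefore $\gamma(P)\ge\gamma(P+(c,0))-c\ge\kappa(\alpha)|P|-c$. Altogether,
\[
h\ge\kappa(\alpha)k-O_\alpha(k/s)
\]
with probability tending to $1$. Letting $s\to\infty$ proves the two limits.

At most $(\ell+1)2^\ell\binom{a+\ell}{\ell}\binom{b+\ell}{\ell}$ residues satisfy $\tau_{(a,b)}\le\ell$. If $\ell$ is a sufficiently small fixed multiple of $|(a,b)|$, this is $o(2^a3^b)$. Hence $\mu(P)\ge\gamma(P)\gg|P|$, and $\kappa(\alpha)>0$.

Finally, let $\alpha_i\to0$. Choose $N_i$ so large that $B_i=\lfloor\alpha_i\log_2N_i\rfloor\ge i$ and that $|h_{B_i}(n)/k-\kappa(\alpha_i)|\le\alpha_i$ with probability at least $\frac12$. Theorem~\ref{thm:sqrt} applied to the pairs $(N_i,B_i)$ gives the asymptotic formula for $\kappa$. As $\kappa$ is nonincreasing, this also shows that $\kappa(\alpha)<\frac13$ for every $\alpha>0$.
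\end{proof}

\begin{remark}
We have not determined the fluctuations of $h_B$ for $B\ge k^{1/5}$, and in particular not those of $h_\infty$. Nor do we have a closed form for $\kappa(1)$. For arrays with independent entries having all moments, Bodineau and Martin \cite{BM} prove the Tracy--Widom law for $B\le k^{3/7-\varepsilon}$; see also Baik and Suidan \cite{BS}. Their arguments couple each row with its own Brownian motion. This is not directly available here, since all rows are functions of the same integer.
\end{remark}

We close with the first cases of these theorems and an application.

\begin{example}
For $B=0$, the variable $\lambda_1$ is standard normal. Theorem~\ref{thm:gue} then gives the central limit theorem for $\hn$, with the constants $\frac13$ and $\frac2{27}$ of \cite{Th,HK,KW}.
\end{example}

\begin{example}
For $B=1$, the variable $\sqrt2\,\lambda_2$ is the sum of a standard normal variable and the length of an independent standard Gaussian vector in $\mathbb R^3$. Thus $\lambda_2$ has mean $2/\sqrt\pi$ and variance $2-4/\pi$, and
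\[
\E h_1(n)=\frac k3-\sqrt{\frac{8k}{27\pi}}+o(\sqrt k),\qquad\operatorname{Var}h_1(n)\sim\frac{2}{27}\Big(2-\frac4\pi\Big)k.
\]
So a single well-placed tripling saves about $0.3071\sqrt k$ additions on average. For every fixed $B\ge1$, the mean of $h_B$ has a nonzero term of order $\sqrt k$. A $2$-quasiadditive function of logarithmic growth has a mean that is linear in $k$ up to $O(1)$ when $N=2^k$ \cite{KW}. Hence $h_B$ is $2$-quasiadditive only for $B=0$.
\end{example}

\begin{example}
Suppose that a doubling, a tripling and an addition have positive costs $c_2$, $c_3$ and $c_+$. For almost all $n$, the NAF costs $(c_2+c_+/3+o(1))k$. The chains in the upper bound of Theorem~\ref{thm:lln} use at most $k+O(1)$ doublings and $\alpha k$ triplings. The optimal cost is therefore at most
\[
\big(c_2+c_3\alpha+c_+\kappa(\alpha)+o(1)\big)k.
\]
For small $\alpha$, the saving of order $\sqrt\alpha$ exceeds the expense $c_3\alpha$. So optimal double-base chains beat the NAF by a constant factor for almost all $n$, however large the fixed cost of a tripling is.
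\end{example}

\end{document}
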